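\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\fr}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\DeclareMathOperator{\U}{\mathsf{U}}
\DeclareMathOperator{\Gl}{\mathsf{GL}}
\DeclareMathOperator{\PGl}{\mathsf{PGL}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Ed}{\mathsf{End}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
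\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Torus actions on compact quaternionic manifolds]{Torus actions on compact quaternionic manifolds and rigidity of $\SO^*(2n)\Sp(1)$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study torus actions on compact quaternionic manifolds of dimension $4n\geq 8$, with no assumption on metrics or curvature. We prove that if the weights are in general position at a single fixed point, then the manifold is $\HP^n$ or a Wolf space of type $A$, $D$ or $E$. All these spaces occur. In particular, $\HP^n$ and $\Gr_2(\C^{n+2})$ are the only compact quaternionic manifolds with non-zero Euler characteristic and an effective action of a torus of dimension $n+1$. Thus Joyce's toric self-dual structures on $k\CP^2$, $k\geq 2$, have no analogue in higher dimensions. As an application, under the same hypothesis on the weights, an almost quaternionic skew-Hermitian manifold of type $\mc{X}_{345}$ is the Grassmannian, and type $\mc{X}_5$ forces the torsion to vanish. Finally, we show that for $n\geq 4$ all $32$ algebraic types of $\SO^*(2n)\Sp(1)$-structures occur on compact manifolds.
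\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article is about compact $4n$-dimensional quaternionic manifolds $(M,Q)$, $n>1$, and about the $\SO^*(2n)\Sp(1)$-structures that they can carry. Such a structure is a pair $(Q,\omega)$, where $\omega$ is a non-degenerate $Q$-Hermitian 2-form. Chrysikos, Gregorovi\v{c} and Winther \cite{CGWI, CGWII} developed the first-order theory of these \textsf{almost quaternionic skew-Hermitian structures}. They decomposed the intrinsic torsion into five modules $\mc{X}_1,\ldots,\mc{X}_5$, and classified the torsion-free structures on semisimple symmetric spaces. Their list contains one compact space, the Grassmannian
\[
\Gr_2(\C^{n+2})=\SU(n+2)/\mathsf{S}(\U(2)\times\U(n))\,.
\]
By a theorem of Cahen and Schwachh\"ofer \cite{CahS}, there is no other compact simply connected torsion-free example. See \cite{CG} for the homogeneous case.

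It is natural to ask what remains of this rigidity when $\omega$ is not parallel and only $Q$ is integrable, that is, for the type $\mc{X}_{345}$. The local geometry then depends on arbitrary functions, and the question becomes part of a basic problem in quaternionic geometry: which compact manifolds are quaternionic? Joyce \cite{Joy92} constructed many examples with vanishing Euler characteristic. In dimension four, where quaternionic means self-dual, he also found families of structures on every connected sum $k\CP^2$ which are invariant under a 2-torus \cite{Joy95}. Fujiki \cite{Fuj} proved that these are all the toric examples with non-zero Euler characteristic.

For $n>1$, the classification results that we know of for torus actions assume a quaternionic K\"ahler metric of positive scalar curvature. The LeBrun--Salamon conjecture \cite{LS} asserts that such a manifold is one of the symmetric \textsf{Wolf spaces} \cite{Wolf}. This was proved for isometry groups of rank $n+1$ by Bielawski \cite{Bie}, and under weaker bounds on the rank by Fang \cite{Fang} and by Buczy\'nski, Wi\'sniewski and Weber \cite{BWW}. These works rely on positive curvature, or on the projectivity of the twistor space. Neither is available on a general quaternionic manifold, whose twistor space need not even be K\"ahler.

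Our main result shows that the metric can be dispensed with. At a fixed point of a torus, write $T_pM\otimes\C=\E\otimes\Hh$, and let $\pm\la_1,\ldots,\pm\la_n$ and $\pm\mu$ be the weights of $\E$ and $\Hh$. We call $p$ \textsf{generic} if $\mu$ and any set of at most three of the $\la_i$ are linearly independent. In Theorem \ref{main} we prove that \emph{a compact quaternionic manifold of dimension $4n\geq 8$ admits a torus action with a generic fixed point if and only if it is one of the Wolf spaces}
\begin{equation}\label{list}
\begin{gathered}
\HP^n\,,\qquad \Gr_2(\C^{n+2})\,,\qquad \widetilde{\Gr}_4(\R^{n+4})\quad (n \text{ even})\,,\\
\mathsf{E}_6/\SU(6)\Sp(1)\,,\qquad \mathsf{E}_7/\mathsf{Spin}(12)\Sp(1)\,,\qquad \mathsf{E}_8/\mathsf{E}_7\Sp(1)\,.
\end{gathered}
\end{equation}
The hypothesis concerns one point only, and it can be met by a 4-torus in every dimension. For a torus of dimension $n+1$ acting effectively, it holds at every fixed point. Hence we obtain the counterpart of Fujiki's theorem in all higher dimensions: only $\HP^n$ and $\Gr_2(\C^{n+2})$ occur (Corollary \ref{toric}). We do not treat the non-generic actions, which include those on the Wolf spaces of types $B$, $F_4$ and $G_2$.

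For skew-Hermitian geometry, it follows that a compact manifold of type $\mc{X}_{345}$ with a generic fixed point is the Grassmannian, and that its torsion vanishes as soon as $\omega$ is closed (Theorem \ref{qsH}). The fixed point is essential here. Indeed, for $n\geq 4$ we realize each of the $32$ algebraic types on a nilmanifold with a free action of a large torus.

Let us describe the proof. In dimension eight, the weights of a 3-torus on the twistor space define a tiling of the 2-sphere by quadrilaterals. Noether's formula shows that the number $r$ of zones of this tiling satisfies $r^2-7r+12=0$. In any dimension, this forces certain fixed submanifolds through $p$ to be $S^4$ or $\CP^2$, and it determines their normal bundles. We then show that the symmetries of these submanifolds extend to $M$, and that together they act transitively.

Several of our tools come from earlier work. Gluing weight cones to a covering of a sphere is a standard idea in toric topology, see for example \cite{IK}. The division of four-dimensional fixed submanifolds into quaternionic and complex ones was used by Goertsches and Loiudice \cite{GL} in their study of GKM graphs. Extension along formal neighbourhoods goes back to Griffiths \cite{Gri}.

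The paper is organized as follows. Section \ref{secprel} collects facts on twistor spaces, infinitesimal automorphisms and weights. Section \ref{seceight} treats dimension eight. In Section \ref{secext} we extend symmetries, and in Section \ref{secclass} we prove the classification. Section \ref{secqsH} contains the applications to $\SO^*(2n)\Sp(1)$-structures and the examples.

\section{Quaternionic manifolds and torus actions}\label{secprel}

\subsection{Preliminaries about twistor spaces}
All manifolds are connected. An almost quaternionic structure $Q\subset\Ed(TM)$ on $M^{4n}$, $n>1$, is called \textsf{quaternionic} if some torsion-free connection preserves it. The following facts can be found in \cite{Sal86, PP}.

The unit sphere bundle $\pi:Z\to M$ of $Q$ is a complex manifold of dimension $2n+1$, the \textsf{twistor space}. Its fibres $\ell_x$, the \textsf{twistor lines}, are rational curves with normal bundle $\mc{O}(1)^{2n}$. The fibrewise antipodal map $z\mapsto\bar z$ is antiholomorphic, and automorphisms of $(M,Q)$ lift holomorphically to $Z$.

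The deformations of the twistor lines form a complexification $M^{\C}$ of $M$, so $(M,Q)$ is real analytic. We have $TM^{\C}=\E\otimes\Hh$, in the $\E\Hh$-formalism. The universal family $\mc{U}\subset M^{\C}\times Z$ is identified with $\mathbb{P}(\Hh)$. The map $\mc{U}\to Z$ is a submersion, and the tangent spaces of its fibres project to the subspaces $\E\otimes h$, $h\in\Hh\setminus\{0\}$. We call $M$ \textsf{flat} if it is locally isomorphic to $\HP^n$.

For $n=1$ we require $Z$ to be complex. This means that the conformal structure is self-dual for the orientation opposite to that of $Q$. The twistor space of $S^4$ is $\CP^3$. That of $\CP^2$ is the flag manifold $F\subset\CP^2\times\CP^{2*}$. Its line bundles are $\mc{O}(a,b)$, of degree $a+b$ on twistor lines, and the real structure exchanges $a$ and $b$. We shall use the following result.

\begin{theorem}[Fujiki \cite{Fuj}]\label{fujiki}
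A compact self-dual 4-manifold with an effective conformal action of a 2-torus and Euler characteristic $m\neq 0$ is one of Joyce's self-dual manifolds $(m-2)\CP^2$. In particular, for $m=2,3$ it is $S^4$, respectively $\CP^2$, with the standard conformal structure.
\end{theorem}

\subsection{Infinitesimal automorphisms}
Fix $p\in M$, where $n>1$, and let $\fr{g}$ be the Lie algebra of germs at $p$ of vector fields preserving $Q$. A quaternionic structure has a canonical Cartan connection modelled on $\HP^n$. Its infinitesimal automorphisms correspond, by a differential operator, to the parallel sections of an analytic linear connection on a bundle with fibre $\fr{sl}(n+1,\Hn)$, see \cite{Cap, CS}. This has the following standard consequences.
\begin{enumerate}
\item[$\mathsf{(a)}$] Every element of $\fr{g}$ extends uniquely to the universal cover $\widetilde M$.
\item[$\mathsf{(b)}$] $\dim\fr{g}\leq(2n+2)^2-1$, and equality implies that $M$ is flat.
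\item[$\mathsf{(c)}$] An element of $\fr{g}$ with vanishing 1-jet at $p$ is determined by its 2-jet. For a unique $\eta\in T^*_pM$ and an admissible basis $\{J_a\}$ of $Q_p$, this 2-jet is
\[
(x,y)\mapsto\eta(x)y+\eta(y)x-\sum_{a=1}^3\big(\eta(J_ax)J_ay+\eta(J_ay)J_ax\big)\,.
\]
\end{enumerate}
Elements of $\fr{g}\otimes\C$ induce holomorphic vector fields on $Z$ near $\ell_p$. The converse holds even formally.

\begin{lem}\label{formal}
Every section $v$ of $TZ$ over the formal neighbourhood of $\ell_p$ is induced by a unique element of $\fr{g}\otimes\C$.
\end{lem}
\begin{proof}
Pull $v$ back to the formal neighbourhood of the fibre of $\mc{U}$ over $p$, and project it to the normal bundles of the twistor lines. The direct image of this family of normal bundles is $TM^{\C}$. By the theorem on formal functions, we obtain a formal vector field $\xi$ on $M^{\C}$ at $p$, and by construction $(\xi,v)$ is tangent to $\mc{U}$. Since $(\xi,v)$ is projectable to $Z$, it preserves the fibration $\mc{U}\to Z$. Hence $\xi$ preserves the family of subspaces $\E\otimes h$, and therefore $Q$, to infinite order at $p$.

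Thus $\xi$ defines a formal parallel section of the above analytic connection. Such a section is the Taylor series of the section obtained by radial parallel transport, so it converges. Hence $\xi\in\fr{g}\otimes\C$. The vector field induced by $\xi$ agrees formally with $v$, because $\mc{U}\to Z$ is a submersion. Uniqueness is clear, since $\xi$ is recovered from $v$.
\end{proof}

\subsection{Weights and faces}
From now on $M$ is compact, and a compact torus $T$ with Lie algebra $\fr{t}$ acts on $(M,Q)$. By averaging, $T$ preserves a $Q$-Hermitian metric and a torsion-free connection which preserves $Q$. So at a fixed point $p$ it acts through a maximal torus of $\Sp(n)\Sp(1)$. Let $\pm\la_1,\ldots,\pm\la_n\in\fr{t}^*$ be the weights of $\E$, and $\pm\mu$ those of $\Hh$. Then $T_pM$ is a sum of $n$ invariant quaternionic lines, and the $i$-th line has weights $\pm\mu\pm\la_i$.

\begin{defi}\label{generic}
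The fixed point $p$ is \textsf{generic} if $\mu$ and the $\la_i$, $i\in S$, are linearly independent for every $S\subset\{1,\ldots,n\}$ with at most three elements.
\end{defi}

Let $p$ be generic, and let $S$ have one or two elements. Denote by $T_S\subset T$ the subtorus whose Lie algebra is the common kernel of $\mu$ and the $\la_i$, $i\in S$. The \textsf{face} $M_S$ is the component through $p$ of the fixed point set of $T_S$. By genericity, $T_pM_S$ is the sum of the lines indexed by $S$.

The torus $T_S$ acts trivially on $Q_p$, and hence on $Q|_{M_S}$. So $M_S$ is a compact totally geodesic quaternionic submanifold of dimension $4|S|$. Its twistor space $Z_S=\pi^{-1}(M_S)$ is a component of the fixed point set of $T_S$ in $Z$. A quotient of $T$ of dimension $|S|+1$ acts effectively on $M_S$. We write $M_i\subset M_{ij}$ for the faces with $S=\{i\}$ and $S=\{i,j\}$.

\section{Torus actions in dimension eight}\label{seceight}

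In this section $n=2$, and $T$ is a 3-torus which acts effectively and has a fixed point. The isotropy representations at fixed points are faithful, so every fixed point is generic.

\subsection{Edges and toric surfaces}
We call the fixed points of $T$ in $Z$ \textsf{vertices}. There are two of them, $z$ and $\bar z$, over each fixed point in $M$, and their weights are opposite. At a vertex, $T_zZ$ has a \textsf{vertical} weight $\delta=\pm2\mu$ along the twistor line. It also has four \textsf{horizontal} weights, which form two \textsf{pairs}
\[
\{\al,\al^*\}\,,\quad\{\be,\be^*\}\,,\qquad \al+\al^*=\be+\be^*=\delta\,.
\]
Here $\delta,\al,\be$ is a basis of $\fr{t}^*$. Each pair corresponds to one of the two four-dimensional faces through $\pi(z)$.

\begin{lem}\label{edges}
\textsf{1)} The weight $\al$ is tangent to an invariant rational curve, called an \textsf{edge}, which joins $z$ to another vertex $z'$. The horizontal weights at $z'$ are $-\al$ and
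\[
\gamma'=\gamma-d(\gamma)\al\,,\qquad \gamma\in\{\al^*,\be,\be^*\}\,,\quad d(\gamma)\in\Z\,.
\]
The pairs at $z'$ are $\{-\al,(\al^*)'\}$ and $\{\be',(\be^*)'\}$, and
\begin{equation}\label{degrees}
d(\be)+d(\be^*)=d(\al^*)+2\,.
\end{equation}
\textsf{2)} The weights $\al,\be$ are tangent to an invariant smooth compact toric surface $X\subset Z$. The invariant curves of $X$ are edges, and the edge in \textsf{1)} has self-intersection $d(\be)$ in $X$.
\end{lem}
\begin{proof}
\textsf{1)} No other weight at $z$ is proportional to $\al$. So the subtorus with Lie algebra $\ker\al$ fixes a compact complex curve through $z$. This curve has a non-trivial circle action with a fixed point. Hence it is $\CP^1$, and it has one further fixed point $z'$, with weight $-\al$.

Along the curve, the weights of the subtorus on the vertical and horizontal bundles are constant. In particular, the vertical weight $\delta'$ at $z'$ is congruent to $\delta$ modulo $\al$, so $-\al$ is horizontal. The four horizontal weights at $z$ are distinct modulo $\al$. Thus the horizontal bundle splits into eigenlines, and we let $d(\gamma)$ be their degrees. This gives the weights at $z'$.

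The partner of $-\al$ is congruent to $\delta$ modulo $\al$, so it is $(\al^*)'$. Comparing $\delta'=(\al^*)'-\al$ with $\delta'=\be'+(\be^*)'$ gives \eqref{degrees}.

\textsf{2)} No other weight at $z$ lies in the span of $\al$ and $\be$. So the circle with Lie algebra $\ker\al\cap\ker\be$ fixes a compact complex surface $X$ through $z$. A compact complex manifold of dimension $k$ with an effective holomorphic action of a compact $k$-torus having a fixed point is a smooth toric variety \cite{IK}. This applies to $X$. At $z'$ the weights of $X$ are $-\al$ and $\be'$, again horizontal and from different pairs. Going around the cycle of invariant curves of $X$, we see that all of them are edges. The normal bundle in $X$ of the edge from $z$ to $z'$ is the eigenline of weight $\be$.
\end{proof}

In the rest of this section, ``surface'' means one of these toric surfaces. Each vertex lies on four of them, and each edge on two. We shall use Noether's formula: on a smooth compact toric surface with $k$ fixed points, the self-intersections of the invariant curves add up to $12-3k$, see \cite[\S 2.5]{Ful}.

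\subsection{A tiling of the sphere}
Fix a connected component $\Gamma$ of the graph of vertices and edges. To a vertex $z$ we associate the cone
\[
C_z=\{v\in\fr{t}:\ \al(v),\,\al^*(v),\,\be(v),\,\be^*(v)\geq0\}\,.
\]
It is the cone over a parallelogram in the plane $\delta=1$, and $C_{\bar z}=-C_z$. We regard $C_z$ as a quadrilateral in the 2-sphere $\mathbb{S}$ of rays in $\fr{t}$.

\begin{lem}\label{tiling}
The quadrilaterals $C_z$, $z\in\Gamma$, tile $\mathbb{S}$. The sides of the tiling correspond to the edges of $\Gamma$, and its corners correspond to the surfaces.
\end{lem}
\begin{proof}
Let $z,z'$ be joined by an edge as in Lemma \ref{edges}. Since $\gamma'=\gamma$ on $\ker\al$, the cones $C_z$ and $C_{z'}$ have the same facet in $\ker\al$. They lie on opposite sides of it. Glue abstract copies of the quadrilaterals along these sides. We get a closed connected 2-manifold with a map to $\mathbb{S}$, which is a local homeomorphism away from the corners.

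The quadrilaterals around the corner $\{\al=\be=0,\ \delta>0\}$ are indexed by the fixed points of the surface $X$. Near this corner, $C_z$ coincides with the wedge $\{\al\geq0,\ \be\geq0\}$. Modulo their common line, these wedges are the cones of the complete fan of $X$. So the map is a local homeomorphism at the corners too. It is therefore a covering of $\mathbb{S}$, and hence a homeomorphism.
\end{proof}

A \textsf{zone} is a closed path in $\Gamma$ which, at each of its vertices, uses the two edges of one pair. Each edge lies on one zone. By Lemma \ref{edges}, the plane spanned by this pair is constant along the zone. So the zone lies over one four-dimensional face $\Sigma$, and the two zones through a vertex are distinct. The \textsf{axis} of the zone is the line $\R u=\ker\al\cap\ker\al^*$. We draw the zone in $\mathbb{S}$ by joining, in each of its quadrilaterals, the midpoints of the sides $\al=0$ and $\al^*=0$. This gives a simple closed curve.

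\begin{lem}\label{zones}
\textsf{1)} A zone winds monotonically and exactly once around its axis. The cones $\{\al\geq0,\ \al^*\geq0\}\subset\fr{t}/\R u$ at its vertices form the fan of a smooth compact toric surface, whose self-intersection numbers are the $d(\al^*)$.\\
\textsf{2)} A zone has $2\chi(\Sigma)$ vertices and is invariant under the antipodal map of $\mathbb{S}$.\\
\textsf{3)} Two distinct zones have exactly two vertices in common.
\end{lem}
\begin{proof}
\textsf{1)} The quadrilaterals of the zone avoid the poles $\pm u$, since $\delta(u)=0$. The sides $\al=0$ and $\al^*=0$ lie on meridians, and consecutive quadrilaterals lie on opposite sides of their common meridian. So the longitude is strictly monotone along the zone. A simple closed curve winds at most once around the axis, so the planar cones form a complete fan. By Lemma \ref{edges}, the lattice $\Z\al+\Z\al^*$ is constant along the zone. Hence the fan is smooth, with the stated self-intersections.

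\textsf{2)} Let $m=\chi(\Sigma)>0$ be the number of fixed points of $\Sigma$. By Theorem \ref{fujiki}, $\Sigma$ is simply connected, and has signature $2-m$ in the orientation defined by $Q$. Its invariant 2-spheres form a single cycle through all the fixed points \cite{OR}. The edges over these spheres form a double cover of the cycle, with deck transformation $z\mapsto\bar z$. The zone is a component of this cover, so we must show that the cover is connected.

Suppose that it is not. Then by \textsf{1)} the oriented weights of $\Sigma$ are those of a smooth toric surface with $m$ fixed points. The signature is determined by the oriented weights at the fixed points \cite{AH}. So it equals $4-m$, a contradiction.

\textsf{3)} Two simple closed curves in $\mathbb{S}$ which are invariant under the antipodal map must meet, and they do so in pairs of antipodal points. Two zones $\zeta,\zeta'$, with axes $\R u,\R u'$, can meet only at centres of parallelograms, where they cross transversally. At such a centre $c$ the two zones are parallel to $u'$ and $u$ respectively, and $\det(u,c,u')\neq0$.

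Orient $\zeta$ by increasing longitude. At $c$ it runs in the direction $+u'$ if $\det(u,c,u')>0$, and in the direction $-u'$ otherwise. By \textsf{1)}, the direction $+u'$ points to the side of $\zeta'$ which contains the pole $u'$. Successive crossings of $\zeta'$ go in opposite directions, so the signs of $\det(u,c,u')$ alternate. But by \textsf{1)} the function $\det(u,\cdot\,,u')$ changes sign exactly twice along $\zeta$. Hence there are at most two crossings.
\end{proof}

\subsection{The four-dimensional faces}
We can now determine the faces and their normal bundles.

\begin{prop}\label{eight}
Let $\Sigma$ be a four-dimensional face, with twistor space $Z_\Sigma$. Let $N_+\oplus N_-$ be the decomposition of the normal bundle of $Z_\Sigma\subset Z$ into eigenlines of the circle fixing $\Sigma$. Then, up to the order of $N_\pm$, one of the following holds:
\begin{enumerate}
\item[$\mathsf{(i)}$] $\Sigma=S^4$, $Z_\Sigma=\CP^3$ and $N_+\cong N_-\cong\mc{O}(1)$.
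\item[$\mathsf{(ii)}$] $\Sigma=\CP^2$, $Z_\Sigma=F$, $N_+\cong\mc{O}(1,0)$ and $N_-\cong\mc{O}(0,1)$.
\end{enumerate}
In both cases the conformal structure of $\Sigma$ is the standard one.
\end{prop}
\begin{proof}
Let $\Gamma$ contain the zone $\zeta$ over $\Sigma$, and let $r$ be the number of zones in $\Gamma$. By Lemma \ref{zones}, there are $V=r(r-1)$ vertices, and $2(r-1)$ of them lie on each zone. There are $2V$ edges, and so $V+2$ surfaces, by Lemma \ref{tiling} and Euler's formula.

We add up the self-intersections of all edges in all surfaces in two ways. Noether's formula for the surfaces gives
\[
12(V+2)-3\cdot4V=24\,.
\]
By \eqref{degrees}, the same sum equals $\sum\big(d(\al^*)+2\big)$, taken over all edges. Noether's formula for the fans of the zones turns this into
\[
r\big(12-6(r-1)\big)+4V=14r-2r^2\,.
\]
Hence $r^2-7r+12=0$, and $\chi(\Sigma)=r-1\in\{2,3\}$. By Theorem \ref{fujiki}, $\Sigma$ is the standard $S^4$ or $\CP^2$.

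Both $N_\pm$ have degree one on twistor lines, being summands of their normal bundles. This settles the case $r=3$.

Let $r=4$. Then $N_+\cong\mc{O}(a,1-a)$ for some $a\in\Z$. The real structure exchanges the two eigenlines, so $N_-\cong\mc{O}(1-a,a)$. The six edges of $\zeta$ are fibres of the two projections of $F$. So the degrees of $N_\pm$ on them are $a$ and $1-a$. These degrees are the self-intersections of the edges in the adjacent surfaces. It therefore suffices to find an adjacent surface isomorphic to $\CP^2$, since then $a\in\{0,1\}$.

There are 14 surfaces, each with at least three vertices, and 48 incidences between vertices and surfaces. So at least eight surfaces have three vertices, and these are copies of $\CP^2$. Suppose that none of them contains a vertex of $\zeta$. Then they account for all 24 incidences at the six vertices not on $\zeta$. So no edge joins these vertices to $\zeta$, which contradicts the connectedness of $\Gamma$. Finally, a surface through a vertex of $\zeta$ contains an edge of $\zeta$.
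\end{proof}

\section{Extension of symmetries}\label{secext}

We return to arbitrary $n>1$ and a generic fixed point $p$. Fix an index $i$, and let $N$ be the normal bundle of $Z_i\subset Z$. The weights of $T_i$ on $N$ are the restrictions of $\pm\la_j$, $j\neq i$. By genericity, they are non-zero and pairwise distinct. Thus
\[
TZ|_{Z_i}=TZ_i\oplus N\,,\qquad N=\bigoplus_{j\neq i}(N_j\oplus N_{-j})\,,
\]
where $N_{\pm j}$ are eigenlines, and $N_j\oplus N_{-j}$ is the normal bundle of $Z_i$ in $Z_{ij}$. Apply Proposition \ref{eight} to each face $M_{ij}$. After changing the signs of some $\la_j$, we are in one of two cases:
\begin{enumerate}
\item[$\mathsf{(i)}$] $M_i=S^4$ and $N\cong\mc{O}(1)^{2n-2}$.
\item[$\mathsf{(ii)}$] $M_i=\CP^2$, and $N_j\cong\mc{O}(1,0)$, $N_{-j}\cong\mc{O}(0,1)$ for all $j\neq i$.
\end{enumerate}
Let $\mc{I}$ be the ideal sheaf of $Z_i$. Then $\mc{I}^kTZ/\mc{I}^{k+1}TZ=(TZ_i\oplus N)\otimes S^kN^*$.

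\subsection{Spherical faces}
The first case determines the local geometry of $M$ at once.

\begin{prop}\label{sphere}
If $M_i=S^4$, then $M$ is flat.
\end{prop}
\begin{proof}
The bundles $(TZ_i\oplus N)\otimes S^kN^*$ are sums of twists of $\mc{O}$ and of $T\CP^3$. Their first cohomology vanishes, by the Euler sequence. So all their sections extend to formal vector fields along $Z_i$. Put $s=2n-2$. The spaces of sections have dimension $15+4s$ for $k=0$, dimension $4s+s^2$ for $k=1$, and vanish for $k\geq2$. The total is $(s+4)^2-1=(2n+2)^2-1$.

A formal vector field along $Z_i$ which vanishes to infinite order along $\ell_p$ is zero, as one sees from its leading term. By Lemma \ref{formal}, $\dim\fr{g}\geq(2n+2)^2-1$. So $M$ is flat, by $\mathsf{(b)}$.
\end{proof}

\subsection{Projective faces}
Let $\fr{g}_i\subset\fr{g}$ be the subalgebra of $T_i$-invariant elements. They are tangent to $M_i$, and restrict to germs of conformal vector fields. On $\CP^2$ these germs form the isometry algebra $\fr{su}(3)$.

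\begin{prop}\label{extend}
If $M_i=\CP^2$, then the restriction $\fr{g}_i\to\fr{su}(3)$ is surjective.
\end{prop}
\begin{proof}
Let $\mc{L}_k$ be the $T_i$-invariant part of the sheaf $TZ/\mc{I}^{k+1}TZ$ on $Z_i=F$. Invariant vector fields preserve $\mc{I}$, so $\mc{L}_k$ is a sheaf of Lie algebras. We have $\mc{L}_0=TF$, and exact sequences
\[
0\to\mc{G}_k\to\mc{L}_k\to\mc{L}_{k-1}\to0\,,\qquad \mc{G}_k=\big((TF\oplus N)\otimes S^kN^*\big)^{T_i}\,.
\]
We show by induction that $H^0(\mc{L}_k)\to H^0(TF)=\fr{sl}(3,\C)$ is onto for all $k$. The bundle $\mc{G}_1$ is trivial, so $H^1(\mc{G}_1)=0$, and the claim holds for $k=1$.

Let $k\geq2$. Decomposing $N$ and $S^kN^*$ into eigenlines and their monomials, we write $\mc{G}_k$ as a direct sum of bundles
\[
\mc{O}(1-a,-b)\,,\qquad\mc{O}(-a,1-b)\,,\qquad TF\otimes\mc{O}(-a,-b)\,,
\]
where $a,b\geq0$ and $a+b=k$. The bundles $TF\otimes\mc{O}(-2,0)$ and $TF\otimes\mc{O}(0,-2)$ do not occur. Indeed, $T_i$ acts on them with weights $\mp(\la_j+\la_l)$, $j,l\neq i$, which are non-zero by genericity.

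By Bott's theorem \cite{Bott}, $H^1(F,\mc{O}(x,y))\neq0$ exactly when $x+y\geq-1$ and $\min(x,y)\leq-2$. This space has dimension one for $(x,y)=(1,-2)$ and $(-2,1)$. Moreover, $TF$ has a filtration with quotients $\mc{O}(2,-1)$, $\mc{O}(-1,2)$ and $\mc{O}(1,1)$. So the only summands of $\mc{G}_k$ which can have non-zero first cohomology are the following.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|c|c}
\text{summand} & k & \dim H^1\\ \hline
\mc{O}(1,-2)\,,\ \ \mc{O}(-2,1) & 2 & 1\\
TF\otimes\mc{O}(-1,-1) & 2 & \leq2\\
TF\otimes\mc{O}(-3,0)\,,\ \ TF\otimes\mc{O}(0,-3) & 3 & \leq1
\end{array}
\]

By the induction hypothesis and Levi's theorem, $H^0(\mc{L}_{k-1})$ contains a subalgebra $\fr{s}$ which maps isomorphically onto $\fr{sl}(3,\C)$. Since $k\geq2$, the ideal $\mc{G}_k$ is abelian. Hence $\fr{s}$ acts on $\mc{G}_k$, and the connecting map $\partial:\fr{s}\to H^1(\mc{G}_k)$ satisfies
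\[
\partial[X,Y]=X\cdot\partial Y-Y\cdot\partial X\,,
\]
as one checks with local lifts. The algebra $\fr{s}$ commutes with $T_i$, so it preserves each eigenline, and hence each of the above summands. Their first cohomology groups have dimension at most two, so they are trivial $\fr{sl}(3,\C)$-modules. Therefore $\partial$ vanishes on $[\fr{s},\fr{s}]=\fr{s}$. Thus $\fr{s}$ lifts to $H^0(\mc{L}_k)$, which completes the induction.

The lifts of a given element of $\fr{sl}(3,\C)$ form an inverse system of non-empty finite-dimensional affine spaces, whose limit is non-empty. So every holomorphic vector field on $F$ extends to a $T_i$-invariant formal vector field along $F$. By Lemma \ref{formal}, the map $\fr{g}_i\otimes\C\to\fr{sl}(3,\C)$ is onto, and the claim follows.
\end{proof}

\section{The classification}\label{secclass}

We keep the assumptions of Section \ref{secext}. Let $\tilde p\in\widetilde M$ be a lift of $p$. Since $T$ fixes $p$, its action lifts to $\widetilde M$, fixing $\tilde p$ and commuting with the deck transformations.

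\subsection{The flat case}
There are many compact flat quaternionic manifolds, but a generic fixed point singles out the model.

\begin{prop}\label{flat}
If $M$ is flat, then $M\cong\HP^n$.
\end{prop}
\begin{proof}
Let $D:\widetilde M\to\HP^n$ be the developing map. It is equivariant for a homomorphism $T\to\PGl(n+1,\Hn)$, whose image commutes with the holonomy group. We may assume that $D(\tilde p)=[e_0]$, and that $\fr{t}$ acts diagonally on $\Hn^{n+1}$ with weights $\mu,\la_1,\ldots,\la_n$. These are non-zero and distinct up to sign, so the holonomy group consists of diagonal matrices. It therefore commutes with the group $A$ of positive real diagonal matrices. The vector fields of $A$ descend to the compact manifold $M$, so they are complete. Hence $A$ acts on $\widetilde M$, and $D$ is $A$-equivariant.

Each $M_i$ is compact and simply connected. Its lift $\widetilde M_i$ through $\tilde p$ is therefore mapped diffeomorphically onto the quaternionic line through $[e_0]$ and $[e_i]$. Let $p_i\in\widetilde M_i$ be the point over $[e_i]$, and put $p_0=\tilde p$. These points are fixed by $A$.

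A one-parameter subgroup of $A$ contracts the affine chart $O_i=\{x_i\neq0\}$ to $[e_i]$. By equivariance, the local inverse of $D$ at $p_i$ extends to a section $s_i:O_i\to\widetilde M$. Two sections of $D$ over a connected set agree if they agree at one point. So $s_0$ and $s_i$ both agree with the inverse of $D|_{\widetilde M_i}$ where they are defined on the line. Hence $s_0=s_i$ on the connected set $O_0\cap O_i$. As $O_0$ is dense, all the $s_i$ agree on overlaps, and they define a global section of $D$.

The image of this section is open and closed, so $D$ is a diffeomorphism. The deck transformations are diagonal and thus fix $[e_0]$. Hence they are trivial.
\end{proof}

\subsection{The non-flat case}
Here the extended symmetries produce a metric.

\begin{prop}\label{nonflat}
If $M_i=\CP^2$ for all $i$, then $M$ is isomorphic to a Wolf space.
\end{prop}
\begin{proof}
The spaces $T_pM_i$ span $T_pM$. So by Proposition \ref{extend}, the evaluation map $\fr{g}\to T_pM$ is onto. Let $\fr{k}$ be its kernel.

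\smallskip
\noindent\textsf{Step 1: $\fr{k}$ acts faithfully on $T_pM$.} By $\mathsf{(c)}$, the kernel of this action is a $T$-submodule of $T_p^*M$. The summands $T_p^*M_i$ have no weights in common. So if the kernel is non-zero, it contains an element $X$ which corresponds to some $0\neq\eta\in T_p^*M_i$. Then $X\in\fr{g}_i$, and $X|_{M_i}$ has vanishing 1-jet but non-zero 2-jet at $p$. This is impossible for a Killing field of $\CP^2$. Hence we may regard $\fr{k}$ as a subalgebra of $\fr{gl}(n,\Hn)\oplus Q_p$.

\smallskip
\noindent\textsf{Step 2: $\fr{k}$ contains $Q_p\cong\fr{sp}(1)$.} By Levi's theorem, $\fr{g}_1$ contains a subalgebra which restricts isomorphically to $\fr{su}(3)$. The isotropy algebra of $p$ in it contains a copy of $\fr{su}(2)$ acting on $T_pM_1$ as $Q_p$. The $\fr{gl}(n,\Hn)$-component of its action on $T_pM$ commutes with $T_1$. So this component lies in $\fr{gl}(1,\Hn)\oplus\C^{n-1}$. It vanishes in the first summand by the choice of $\fr{su}(2)$, and in the second because $\fr{su}(2)$ is perfect.

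\smallskip
\noindent\textsf{Step 3: $\fr{g}$ is compact and semisimple.} As a module over $Q_p$, the algebra $\fr{k}$ has integer spin, while $\fr{g}/\fr{k}$ has spin $1/2$. Let $\fr{m}\cong T_pM$ be the spin $1/2$ part of $\fr{g}$. Then
\[
\fr{g}=\fr{k}\oplus\fr{m}\,,\qquad[\fr{k},\fr{m}]\subset\fr{m}\,,\qquad[\fr{m},\fr{m}]\subset\fr{k}\,.
\]
The $Q_p$-component of the bracket on $\fr{m}$ is $\fr{sp}(1)$-equivariant. Since $\Lambda^2(\E\Hh)=\Lambda^2\E\,S^2\Hh\oplus S^2\E$, it has the form
\begin{equation}\label{metric}
[x,y]_{Q}=\varepsilon\sum_{a=1}^3 g(J_ax,y)J_a
\end{equation}
for a unique symmetric $Q$-Hermitian form $g$, which is $\fr{k}$-invariant. Here we fix the sign $\varepsilon$ so that $g$ is positive definite for the Wolf spaces, including $\CP^2$.

The form $g$ is $T$-invariant, so the subspaces $\fr{m}_i\subset\fr{m}$ corresponding to the $T_pM_i$ are mutually orthogonal. Both $\fr{m}_i$ and $Q_p$ lie in $\fr{g}_i$. So restriction to $M_i$ maps $\fr{m}_i$ onto the spin $1/2$ part of $\fr{su}(3)$. Hence $g|_{\fr{m}_i}$ is the form belonging to $\CP^2$, and $g$ is positive definite.

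Thus $(\fr{g},\fr{k},g)$ defines a Riemannian symmetric space which is quaternionic K\"ahler. Such a space is Einstein, and the curvature of $Q$ determines the scalar curvature \cite{Sal82}. By \eqref{metric}, the latter is positive. So the Killing form of $\fr{g}$ is negative definite on $\fr{m}$. It is negative definite on $\fr{k}$ by Step 1, and $\fr{k}$ is orthogonal to $\fr{m}$. This proves the claim, and shows that the symmetric space is a Wolf space \cite{Wolf}.

\smallskip
\noindent\textsf{Step 4: globalization.} By $\mathsf{(a)}$, $\fr{g}$ is the algebra of all quaternionic vector fields on $\widetilde M$. The deck transformations act on $\fr{g}$, and they preserve its definite Killing form. Since $M$ is compact, the elements of $\fr{g}$ are therefore bounded with respect to a metric lifted from $M$. So they are complete, and the compact simply connected group $G$ with Lie algebra $\fr{g}$ acts on $\widetilde M$.

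The orbit of $\tilde p$ is open and compact. Hence $\widetilde M$ is the Wolf space of Step 3. Its metric is defined by $\fr{g}$ and $Q$ through \eqref{metric}, so it descends to $M$. A compact quaternionic K\"ahler manifold of positive scalar curvature is simply connected \cite{Sal82}. Therefore $M=\widetilde M$.
\end{proof}

\subsection{The main theorem}
We are now ready to combine these results.

\begin{theorem}\label{main}
Let $(M,Q)$ be a compact quaternionic manifold of dimension $4n\geq8$. Then $(M,Q)$ admits a torus action with a generic fixed point if and only if it is isomorphic, as a quaternionic manifold, to one of the Wolf spaces \eqref{list}.
\end{theorem}
\begin{proof}
Let $p$ be a generic fixed point. By Section \ref{secext}, each $M_i$ is $S^4$ or $\CP^2$. If some $M_i$ is $S^4$, then $M\cong\HP^n$ by Propositions \ref{sphere} and \ref{flat}. Otherwise $M$ is a Wolf space $G/K$ by Proposition \ref{nonflat}, and $T$ acts through $K$. Then $p$ is also generic for a maximal torus of $K$.

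It remains to decide for which Wolf spaces a maximal torus has generic fixed points. Here $2\mu$ is the highest root $\theta$ of $G$, and the weights $\mu\pm\la_i$ are the other positive roots not orthogonal to $\theta$.

In type $C$ we get $\HP^n$, and all of $\mu,\la_1,\ldots,\la_n$ are independent. In types $A$, $D$, $E$, the span of $\mu$ and one or two of the $\la_i$ meets the root system in an irreducible subsystem. This subsystem is of type $A_2$ or $A_3$, respectively, so the span contains no further $\la_j$. Hence the fixed points are generic.

In types $B_k$, $k\geq3$, and $F_4$, the root $\theta$ lies in a subsystem of type $B_3$. Its three-dimensional span contains $\mu$ and three of the $\la_i$. In type $G_2$ we have $n=2$, and the rank is two. So in these cases the fixed points are not generic.
\end{proof}

\begin{corol}\label{toric}
Let a torus $T$ act effectively on a compact quaternionic manifold $M$ of dimension $4n\geq8$. Assume that there is a fixed point, for example that $\chi(M)\neq0$. Then $\dim T\leq n+1$, and equality implies that $M$ is isomorphic to $\HP^n$ or $\Gr_2(\C^{n+2})$.
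\end{corol}
\begin{proof}
The weights $\mu,\la_1,\ldots,\la_n$ at a fixed point span $\fr{t}^*$. If $\dim T=n+1$, they are independent, and Theorem \ref{main} applies. The only spaces in \eqref{list} of symmetry rank $n+1$ are $\HP^n$ and $\Gr_2(\C^{n+2})$, where we recall that $\widetilde{\Gr}_4(\R^6)=\Gr_2(\C^4)$.
\end{proof}

\begin{rem}
The corollary fails for $n=1$, by Joyce's examples. Moreover, Theorem \ref{main} shows that for $k\geq2$ none of these structures on $k\CP^2$ is a face at a generic fixed point of a compact quaternionic manifold of higher dimension.
\end{rem}

\section{Applications to $\SO^*(2n)\Sp(1)$-structures}\label{secqsH}

Let $(M,Q,\omega)$ be an almost quaternionic skew-Hermitian manifold, $n>1$. By \cite{CGWI}, its intrinsic torsion takes values in
\[
\mc{X}_1\oplus\cdots\oplus\mc{X}_5=[\K S^3\Hh]^*\oplus[\Lambda^3\E S^3\Hh]^*\oplus[\K\Hh]^*\oplus[\E\Hh]^*\oplus[S^3_0\E\Hh]^*\,.
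\]
Here $\K$ is the trace-free part of the $(2,1)$-Schur module $S_{21}\E$. Type $\mc{X}_{i_1\ldots i_j}$ means that all the other components vanish. The structure $Q$ is quaternionic exactly for type $\mc{X}_{345}$. The component in $\mc{X}_{234}=\Lambda^3[\E\Hh]^*$ is a multiple of $\dd\omega$, and $\mc{X}_4$ consists of the forms $\vartheta\wedge\omega$, see \cite{CGWI, CGWII}.

\subsection{Rigidity of the Grassmannian}
In the next result the torus need not preserve $\omega$.

\begin{theorem}\label{qsH}
Let $(M,Q,\omega)$ be compact of type $\mc{X}_{345}$, and let a torus act on $(M,Q)$ with a generic fixed point. Then:\\
\textsf{1)} $(M,Q)$ is isomorphic to $\Gr_2(\C^{n+2})$.\\
\textsf{2)} If the type is $\mc{X}_{45}$, then $\omega$ is a function times the invariant K\"ahler form.\\
\textsf{3)} If the type is $\mc{X}_5$, then $(Q,\omega)$ is a torsion-free symmetric structure.
\end{theorem}
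\begin{proof}
By Theorem \ref{main}, $M$ is a Wolf space. Since $\omega$ is non-degenerate, $M$ admits an almost complex structure. By \cite{GMS}, the Grassmannians $\Gr_2(\C^{n+2})$ are the only compact quaternionic K\"ahler manifolds of positive scalar curvature and dimension at least eight with this property. This proves \textsf{1)}.

Let $\Omega$ be the parallel fundamental 4-form of the symmetric metric. The Hodge dual of a $Q$-Hermitian 2-form $\omega$ is a constant multiple of $\omega\wedge\Omega^{n-1}$, see \cite{GP}. So if $\dd\omega=0$, then $\omega$ is harmonic. As $b_2(M)=1$, it is a constant multiple of the K\"ahler form, which proves \textsf{3)}.

For type $\mc{X}_{45}$ we have $\dd\omega=\vartheta\wedge\omega$. Then $\dd\vartheta\wedge\omega=0$, so $\vartheta$ is closed, and hence exact. If $\vartheta=\dd f$, then \textsf{3)} applies to $e^{-f}\omega$.
\end{proof}

\begin{corol}
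A compact simply connected manifold $(M^{4n},Q,\omega)$ of type $\mc{X}_5$, on which a torus of dimension $n+1$ acts effectively by quaternionic symplectomorphisms, is the Grassmannian with a torsion-free structure.
\end{corol}
\begin{proof}
The action is Hamiltonian, so it has a fixed point. This point is generic, as in Corollary \ref{toric}.
\end{proof}

\subsection{Examples without fixed points}
We finish by showing that the picture changes completely in the absence of fixed points. Examples of several types on Euclidean spaces were given in \cite{CGWII}.

\begin{prop}\label{nil}
Let $n\geq4$ and $S\subset\{1,\ldots,5\}$. Then there is a compact almost quaternionic skew-Hermitian manifold of dimension $4n$ whose non-zero intrinsic torsion components are exactly those in $\mc{X}_i$, $i\in S$. It carries a free action of a torus of dimension $4n-8\geq n+1$ which preserves $Q$.
\end{prop}
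\begin{proof}
Identify $V=[\E\Hh]$ with $\Hn^n$, carrying its standard rational structure and the skew-Hermitian form $x^tj\bar y$ with real part $\omega_0$. The vectors $e_1+ie_2$ and $e_3+ie_4$ span a rational isotropic quaternionic subspace $V_0=[\mathsf{L}\Hh]$. Here $\mathsf{L}\subset\E$ is isotropic of complex dimension four.

Using $\omega_0$, regard $c\in\Lambda^2V_0\otimes V_0$ as a map $\Lambda^2V\to V$. It takes values in $V_0$, and vanishes if one argument lies in $V_0^\perp\supset V_0$. So $c$ is a nilpotent Lie bracket on $V$, whose centre contains $V_0^\perp$. The corresponding simply connected group carries a left-invariant $\SO^*(2n)\Sp(1)$-structure. The flat connection making the left-invariant fields parallel is adapted to it, and has torsion $-c$.

All tensors in $\Lambda^2V_0\otimes V_0$ are trace-free, since $\mathsf{L}$ is isotropic. This space contains the non-zero subspaces
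\[
[S_{21}\mathsf{L}\,S^3\Hh]\,,\qquad[\Lambda^3\mathsf{L}\,S^3\Hh]\,,\qquad[S_{21}\mathsf{L}\,\Hh]\subset\Lambda^3V_0\,,\qquad[S^3\mathsf{L}\,\Hh]\,,
\]
which inject into $\mc{X}_1$, $\mc{X}_2$, $\mc{X}_3$ and $\mc{X}_5$, respectively. They are cut out by symmetries of the indices, so they are defined over $\mathbb{Q}$. Choose non-zero rational elements $c_1,c_2,c_3,c_5$ in them, and let $c$ be the sum of the $c_i$ with $i\in S\setminus\{4\}$.

By Malcev's theorem \cite{Mal}, the group has a cocompact lattice. The quotient has exactly the components indexed by $S\setminus\{4\}$. The rational central subspace $V_0^\perp$, of dimension $4n-8$, gives the free torus action.

Finally, if $4\in S$, replace $\omega$ by $e^f\omega$ for a non-constant function $f$. This adds a term which is linear and equivariant in $\dd f$, and hence lies in $\mc{X}_4$. The term is non-zero, because it contributes $\dd f\wedge\omega$ to the differential.
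\end{proof}

In particular, the choice $S=\{5\}$ shows that the fixed point cannot be omitted from Corollary \ref{toric} or from Theorem \ref{qsH}.

\begin{thebibliography}{CGW2}

\bibitem[AH]{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[Bi]{Bie} R.~Bielawski, \emph{Complete hyper-K\"ahler $4n$-manifolds with a local tri-Hamiltonian $\R^n$-action}, Math. Ann. 314 (1999), 505--528.

\bibitem[Bo]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[BWW]{BWW} J.~Buczy\'nski, J.~A.~Wi\'sniewski and A.~Weber, \emph{Algebraic torus actions on contact manifolds}, J. Differential Geom. 121 (2022), 227--289.

\bibitem[CaS]{CahS} M.~Cahen and L.~J.~Schwachh\"ofer, \emph{Special symplectic connections}, J. Differential Geom. 83 (2009), 229--271.

\bibitem[\v{C}]{Cap} A.~\v{C}ap, \emph{Infinitesimal automorphisms and deformations of parabolic geometries}, J. Eur. Math. Soc. 10 (2008), 415--437.

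\bibitem[\v{C}S]{CS} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I}, Amer. Math. Soc., 2009.

\bibitem[CG]{CG} I.~Chrysikos and J.~Gregorovi\v{c}, \emph{Classification of quaternionic skew-Hermitian symmetric spaces}, arXiv:2601.13036.

\bibitem[CGW1]{CGWI} I.~Chrysikos, J.~Gregorovi\v{c} and H.~Winther, \emph{Differential geometry of $\SO^*(2n)$-type structures}, arXiv:2109.15253.

\bibitem[CGW2]{CGWII} I.~Chrysikos, J.~Gregorovi\v{c} and H.~Winther, \emph{Differential geometry of $\SO^*(2n)$-type structures -- Integrability}, arXiv:2111.04370.

\bibitem[Fa]{Fang} F.~Fang, \emph{Positive quaternionic K\"ahler manifolds and symmetry rank}, J. Reine Angew. Math. 576 (2004), 149--165.

\bibitem[Fj]{Fuj} A.~Fujiki, \emph{Compact self-dual manifolds with torus actions}, J. Differential Geom. 55 (2000), 229--324.

\bibitem[Fu]{Ful} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton Univ. Press, 1993.

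\bibitem[GP]{GP} K.~Galicki and Y.~S.~Poon, \emph{Duality and Yang--Mills fields on quaternionic K\"ahler manifolds}, J. Math. Phys. 32 (1991), 1263--1268.

\bibitem[GMS]{GMS} P.~Gauduchon, A.~Moroianu and U.~Semmelmann, \emph{Almost complex structures on quaternion-K\"ahler manifolds and inner symmetric spaces}, Invent. Math. 184 (2011), 389--403.

\bibitem[GL]{GL} O.~Goertsches and E.~Loiudice, \emph{GKM actions on almost quaternionic manifolds}, preprint, 2024.

\bibitem[Gr]{Gri} P.~A.~Griffiths, \emph{The extension problem in complex analysis II}, Amer. J. Math. 88 (1966), 366--446.

\bibitem[IK]{IK} H.~Ishida and Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. 19 (2012), 1283--1295.

\bibitem[J1]{Joy92} D.~Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. 35 (1992), 743--761.

\bibitem[J2]{Joy95} D.~Joyce, \emph{Explicit construction of self-dual 4-manifolds}, Duke Math. J. 77 (1995), 519--552.

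\bibitem[LS]{LS} C.~LeBrun and S.~Salamon, \emph{Strong rigidity of positive quaternion-K\"ahler manifolds}, Invent. Math. 118 (1994), 109--132.

\bibitem[M]{Mal} A.~I.~Malcev, \emph{On a class of homogeneous spaces}, Amer. Math. Soc. Transl. 39 (1951).

\bibitem[OR]{OR} P.~Orlik and F.~Raymond, \emph{Actions of the torus on 4-manifolds I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem[PP]{PP} H.~Pedersen and Y.~S.~Poon, \emph{Twistorial construction of quaternionic manifolds}, in: Proceedings of the Sixth International Colloquium on Differential Geometry, Santiago de Compostela, 1989, 207--218.

\bibitem[S1]{Sal82} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.

\bibitem[S2]{Sal86} S.~Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 31--55.

\bibitem[W]{Wolf} J.~A.~Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

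\end{thebibliography}

\end{document}
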